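\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\def\R{\mathbb R}\def\Pro{\mathbb P}\def\E{\mathbb E}\def\Tr{\mathrm{Tr}}
\def\Dcal{\mathcal D}\def\Rcal{\mathcal R}\def\Ccal{\mathcal C}\def\Bcal{\mathcal B}
\def\ii{\mathrm i}\def\1{\mathbf 1}\def\diam{\mathrm{diam}}\def\X{\mathbf X}
\def\hr{\widehat\rho}\def\eps{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\title[Maximum likelihood and honest confidence bands in QHT]{Maximum likelihood and honest confidence bands for the Wigner function in quantum homodyne tomography with noisy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quantum homodyne tomography with any known efficiency $0<\eta<1$ and no assumption on the state. We prove that the maximum likelihood estimator over all states, with no truncation and no penalty, exists and is consistent in trace norm at every state. Around it we build a confidence region, and a band for the Wigner function, which are valid for all states and all sample sizes and which shrink at every state. On the usual classes of realistic states their size is optimal up to a logarithmic factor, state by state and in every norm dominated by the trace norm. For Fock, coherent and cat states, and all states whose photon distribution decays faster than exponentially, we find the exact rate. The error of maximum likelihood and the width of the best honest band are both $n^{-\theta(\eta)+o(1)}$, with an explicit exponent $\max(\eta/2,1/4)<\theta(\eta)<1/2$. On bounded parts of phase space the width is at most $n^{-1/2+o(1)}$.
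\end{abstract}

\maketitle

\noindent To reconstruct the state of a light beam from homodyne data, experimenters usually truncate the density matrix, maximise the likelihood and draw the Wigner function of the maximiser. The statistical theory of this inverse problem has mostly been developed for kernel and projection estimators, and its error bounds hold only if the state lies in a given smoothness class. This paper shows that the likelihood needs no truncation and that valid error bars need no class. It also determines how small such error bars can be.

\noindent Section~\ref{s:phys} collects the quantum notions that we use, and Section~\ref{s:model} describes the observations and earlier work. The physics is explained in \cite{Leonhardt} and \cite{AGG}.

\section{Physical background}\label{s:phys}

\subsection{Quantum state and observable}

A \emph{state} is a positive operator $\rho$ of trace one on $\mathbb L_2(\R)$. We write $\Dcal$ for the set of states, and $\|A\|_1$, $\|A\|_2$, $\|A\|_{op}$ for the trace, Frobenius and operator norms. Let $g_0(x)=\pi^{-1/2}e^{-x^2}$ and let $h_k$ be the Hermite polynomials, orthonormal in $\mathbb L_2(g_0)$. The Fock basis is $\psi_k=h_k\sqrt{g_0}$, matrix entries are $A_{jk}=\langle\psi_j,A\psi_k\rangle$, and the photon number is the observable $\mathbf N\psi_k=k\psi_k$. Let $E_N$ be the projection on the span of $\{\psi_k:k<N\}$, and put
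$$F_N=I-E_N,\qquad t_\rho(N)=\Tr(\rho F_N).$$
The classes of realistic states used in the literature are
$$\Rcal(C,B,r)=\{\rho\in\Dcal:\ |\rho_{jk}|\le C\exp(-B(j+k)^{r/2})\},\qquad C\ge1,\ B>0,\ 0<r\le2.$$
We also use $\Rcal_\infty=\bigcap_B\bigcup_C\Rcal(C,B,2)$. It contains all finite density matrices and all finite superpositions of coherent states.

\subsection{Quantum homodyne tomography and Wigner function}

Let $\mathbf Q=x$ and $\mathbf P=-\ii\,d/dx$. Quantum homodyne tomography (QHT) measures the quadratures
$$\X_\phi=\mathbf Q\cos\phi+\mathbf P\sin\phi=e^{\ii\phi\mathbf N}\mathbf Qe^{-\ii\phi\mathbf N}.$$
The Wigner function of a trace class operator $A$ is
\begin{equation}\label{parity}
W_A(z)=\pi^{-1}\Tr(A\mathbf U_z),\qquad \mathbf U_z=e^{2\ii(p\mathbf Q-q\mathbf P)}(-1)^{\mathbf N},\quad z=(q,p).
\end{equation}
The operator $\mathbf U_z$ is unitary and self-adjoint, so $\|W_A\|_\infty\le\|A\|_1/\pi$. Negative values of $W_\rho$ show that the state is nonclassical. If $W_{jk}$ is the Wigner function of $|\psi_j\rangle\langle\psi_k|$, the standard inversion formulas are
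\begin{equation}\label{inv}
A_{jk}=2\pi\iint W_A\overline{W_{jk}}=\frac1{2\pi}\int_0^\pi\!\!\int|t|\,\Tr(Ae^{\ii t\X_\phi})\,\langle\psi_j,e^{-\ii t\X_\phi}\psi_k\rangle\,dt\,d\phi .
\end{equation}

\subsection{Laguerre and Hermite functions}

The modulus $|W_{jk}(z)|=l_{jk}(|z|)$ is radial, and $|\langle\psi_j,e^{\ii t\X_\phi}\psi_k\rangle|=\pi l_{jk}(|t|/2)$.

\begin{Lemma}[\citealp{ABM}, Lemma 2]\label{l:ABM}
For all $j,k\ge0$ and $x\ge0$, $\ \pi l_{jk}(x)\le\exp\big(-(x-\sqrt{j+k+1})_+^2\big)$.
\end{Lemma}

\noindent The inequality of \cite{Indritz} and Mehler's formula $\sum_ku^kh_k(y)^2=(1-u^2)^{-1/2}e^{2uy^2/(1+u)}$ give, respectively,
\begin{equation}\label{herm}
|h_k(y)|\le e^{y^2/2},\qquad |h_k(y)|\le2u^{-k/2}e^{uy^2}\quad(0<u\le1/2).
\end{equation}

\section{Statistical model}\label{s:model}

We observe independent copies $O_i=(Y_i,\Phi_i)$, $1\le i\le n$, of $(Y,\Phi)$, where
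$$Y=\sqrt\eta\,X_\Phi+\sqrt{(1-\eta)/2}\;\xi .$$
Here $\Phi$ is uniform on $[0,\pi)$, $X_\phi$ is the result of measuring $\X_\phi$ in the state $\rho$, and $\xi$ is an independent standard Gaussian variable. The efficiency $\eta\in(0,1)$ is known, and $\gamma=(1-\eta)/(4\eta)$. The symbols $C_\eta,c_\eta$ stand for positive constants that depend only on $\eta$ and may change from line to line.

Let $g$ be the $\mathcal N(0,(1-\eta)/2)$ density. With respect to $d\mu=dy\,d\phi/\pi$, the law $\Pro_\rho$ of $(Y,\Phi)$ has the positive density $p_\rho$, where
$$p_A(y,\phi)=\Tr\big(A\,\Pi(y,\phi)\big),\qquad \Pi(y,\phi)=g(y-\sqrt\eta\,\X_\phi).$$
We write $\Pi_i=\Pi(O_i)$, $p_{jk}$ for $p_A$ with $A=|\psi_j\rangle\langle\psi_k|$, and $\Pro_k$ for the law with density $p_{kk}$. Note that $\Pi(-y,\phi+\pi)=\Pi(y,\phi)$ and that $p_{jk}$ depends on $\phi$ through the factor $e^{\ii(k-j)\phi}$. So if $f=f_0(y)e^{\ii q\phi}$, with $f_0$ bounded and of the parity of the integer $q\ge0$, then
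\begin{equation}\label{select}
\int fp_A\,d\mu=\sum_jA_{j+q,j}\int fp_{j+q,j}\,d\mu .
\end{equation}
The squared Hellinger distance $H^2=H^2(\sigma,\rho)=\int(\sqrt{p_\sigma}-\sqrt{p_\rho})^2d\mu$ is convex in $\sigma$. For bounded $f$ and any event $S$,
\begin{equation}\label{hell}
|\E_\sigma f-\E_\rho f|\le2H\sqrt{\E_\rho|f|^2}+H^2\|f\|_\infty,\qquad \Pro_\sigma(S)\le2\Pro_\rho(S)+2H^2 .
\end{equation}
A random set $\Ccal$ is an \emph{honest confidence region} of level $1-\alpha$ if $\Pro_\rho(\rho\in\Ccal)\ge1-\alpha$ for \emph{every} $\rho\in\Dcal$.

\subsection*{Outline of the results}

\cite{AGG} proved consistency of projection and sieve maximum likelihood estimators for ideal detectors. They asked for rates of convergence, a data-driven truncation, adaptation and a treatment of noise. They also stressed that a valid assessment of accuracy is vital for applications and was not available.

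Much of this programme has been carried out for linear and thresholded estimators. \cite{BGA} found pointwise minimax rates over the classes $\mathcal A(\beta,r,L)$, defined through the Fourier transform by $\iint|\widetilde W(w)|^2e^{2\beta|w|^r}dw\le(2\pi)^2L$. \cite{LMP}, which is our starting point, treat the sup-norm over these classes for $\eta>1/2$ and select the bandwidth by Lepski's method. Over $\Rcal(C,B,r)$, risk bounds are due to \cite{ABM} and adaptive ones to \cite{AMP}. \cite{NB} give posterior contraction rates. These results bound the error in terms of unknown smoothness parameters, so they do not supply error bars.

Maximum likelihood was introduced in this field by \cite{Hradil}, \cite{BDPS} and \cite{Lvovsky}. \cite{Kahn} proved oracle inequalities for a penalised choice among finite-dimensional models. The lack of convergence guarantees for the usual procedure is still noted by \cite{OM}. For Gaussian location mixtures, maximum likelihood is known to need no regularisation \citep{Zhang,PW}. The entropy bounds used there have no direct analogue here. Indeed, squeezed states make $p_\sigma$ close to $\|g\|_\infty$ at one prescribed point and small at all other phases, so the model is not totally bounded in sup-norm, even on compact sets.

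Confidence regions in finite dimension go back to \cite{CR} and \cite{BK}. For light, \cite{Chabaud20} give intervals for matrix entries under a support assumption. Fidelities with a target state and witnesses of negativity can be certified without that assumption \citep{Chabaud20,Chabaud21,Badbaria}. The idea that large quadrature values reveal large photon numbers is the energy test of \cite{RC}, and we use it too. To our knowledge, there is no earlier result on the unrestricted likelihood in QHT, nor on the optimal size of an honest region for the whole state.

In Section~\ref{s:mle} we prove that the unrestricted maximum likelihood estimator exists and satisfies a Hellinger bound that can be read from the data (Theorem~\ref{t:hell}). This yields an honest region which shrinks at every state (Theorem~\ref{t:rates}). In Section~\ref{s:adapt} we show that this region is nearly the smallest possible at each realistic state (Theorem~\ref{t:opt}). We then compute on $\Rcal_\infty$ the exact exponent of the region, of the estimator and of its truncated versions (Theorem~\ref{t:exact}). Section~\ref{s:ex} treats two examples. The longer proofs are in the Appendix.

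\section{Maximum likelihood estimation and honest confidence regions}\label{s:mle}

Our estimator has no tuning parameter:
\begin{equation}\label{mle}
\hr_n\in\mathop{\mathrm{argmax}}_{\sigma\in\Dcal}\ \sum_{i=1}^n\log p_\sigma(O_i).
\end{equation}
For an ideal detector this definition fails, since a mixture of $n$ states squeezed at the data points has arbitrarily large likelihood. Any amount of noise restores it.

\begin{Proposition}\label{p:exist}
Let $n\ge2$. If the phases $\Phi_i$ are distinct, which is almost surely the case, then the maximum in \eqref{mle} is attained and every maximiser has finite rank.
\end{Proposition}

\noindent See Appendix~\ref{a:exist} for the proof. We fix any measurable choice of maximiser. Its accuracy is controlled by the statistic
$$\widehat d=\min\big\{d\in\mathbb N:\ d\ge\log n,\ \ \#\{i:Y_i^2>d\}\le d^2\big\},\qquad\widehat\eps=\min(1,\widehat d^{\,2}/n).$$

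\begin{Theorem}\label{t:hell}
There is a constant $K$, depending only on $\eta$, such that for all $n\ge2$ and all $\rho\in\Dcal$,
$$\Pro_\rho\big(H^2(\hr_n,\rho)\le\widehat r_n\big)\ge1-n^{-2},\qquad\text{where }\ \widehat r_n=K\,\widehat\eps\,\log(e/\widehat\eps).$$
The same bound holds for a maximiser of the likelihood over any convex set of states containing $\rho$.
\end{Theorem}

\noindent The proof is given in Appendix~\ref{a:hell}. Hence the convex set
$$\Ccal_n=\{\sigma\in\Dcal:\ H^2(\sigma,\hr_n)\le\widehat r_n\}$$
is an honest confidence region of level $1-n^{-2}$. The intervals $[\inf_{\Ccal_n}W_\sigma(z),\sup_{\Ccal_n}W_\sigma(z)]$, $z\in\R^2$, form an honest band for the Wigner function.

In classical tomography no honest region can shrink in $\mathbb L_1$. Multiplying a density by $1+\cos(\omega q)$ moves it by a fixed amount and becomes invisible in the data as $\omega\to\infty$; see \cite{Donoho} and \cite{Low} for obstructions of this kind. A Wigner function can oscillate quickly only if the state has high energy, and high energy is visible. The next inequality makes this precise. It assumes nothing about $\sigma$.

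\begin{Proposition}\label{p:stab}
For all $\rho,\sigma\in\Dcal$ and all integers $N\ge1$,
\begin{align}
\Pro_\rho(Y^2>8N)&\le t_\rho(N)+2e^{-2N},\label{tail}\\
\|\sigma-\rho\|_1&\le C_\eta\Big(\sqrt{t_\rho(N)}+e^{-N}+e^{C_\eta N}H(\sigma,\rho)\Big).\label{stab}
\end{align}
\end{Proposition}

\noindent The proof is in Appendix~\ref{a:stab}. Put $D_n(\rho)=\sup_{\sigma\in\Ccal_n}\|\sigma-\rho\|_1$. Up to constant factors, this quantity bounds the error of $\hr_n$, the diameter of $\Ccal_n$ and the width of the band over the whole plane.

\begin{Theorem}\label{t:rates}
\begin{enumerate}
\item[(i)] For every $\rho\in\Dcal$, $D_n(\rho)\to0$ almost surely.
\item[(ii)] Let $s,L>0$. Uniformly over the states with $\sum_kk^s\rho_{kk}\le L$, $\E_\rho D_n(\rho)=O((\log n)^{-s/2})$. This is the order of the minimax risk in trace norm over these states.
\item[(iii)] Uniformly over $\Rcal(C,B,r)$, $\E_\rho D_n(\rho)=O(e^{-c(\log n)^{r/2}})$, with $c=c(\eta,B,r)>0$.
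\end{enumerate}
\end{Theorem}

\noindent\textbf{\textit{Proof of Theorem~\ref{t:rates}}}: Let $d\ge\log n$ be an integer with $n\Pro_\rho(Y^2>d)\le d^2/4$. Chernoff's bound gives $\Pro_\rho(\widehat d>d)\le e^{-d^2/2}$. By \eqref{tail}, for large $n$ we can take $d=\lceil\delta\sqrt n\rceil$ with any $\delta>0$ in case (i), $d\asymp n^{1/(2+s)}$ in case (ii), and $d\asymp(\log n)^{2/r}$ in case (iii), where $t_\rho(N)=O(e^{-BN^{r/2}})$. In particular,
\begin{equation}\label{rn}
\widehat r_n=O\big((\log n)^{1+4/r}/n\big)\quad\text{with probability at least $1-n^{-2}$, uniformly over }\Rcal(C,B,r).
\end{equation}
When $\rho\in\Ccal_n$, every $\sigma\in\Ccal_n$ has $H^2(\sigma,\rho)\le4\widehat r_n$. In case (i), by the Borel--Cantelli lemma, $\widehat r_n\to0$ and $\rho\in\Ccal_n$ eventually. We let $n\to\infty$ and then $N\to\infty$ in \eqref{stab}. In the other two cases $\widehat r_n$ is polynomially small outside an event of probability $n^{-2}$. We then use \eqref{stab} with $N=\lfloor c'\log n\rfloor$ for a small $c'$, and $D_n\le2$ on the exceptional events.

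For the lower bound in (ii), consider the pure states $\sqrt{1-a^2}\,\psi_0\pm a\psi_k$ with $a^2=Lk^{-s}$ and $k=\lceil4\log n/\log(1/\eta)\rceil$. They are at distance $4a\sqrt{1-a^2}$ in trace norm. By \eqref{pjk} below, $|p_{k0}|=\eta^{k/2}|h_k|g_0$, so their densities are within $4\eta^{k/2}\le4n^{-2}$ in $\mathbb L_1$. Le Cam's two-point bound finishes the proof. \qed

\section{Adaptation to the state}\label{s:adapt}

Let $\|\cdot\|$ be any seminorm bounded by a multiple of the trace norm, and let $\diam$ be the corresponding diameter. Examples are $\|A\|_1$, $\|W_A\|_\infty$, $|W_A(z)|$ and $|A_{jk}|$. Following \cite{DL} and \cite{CLX}, we measure the difficulty of the problem at $\rho$ by the modulus
$$\omega_n(\rho)=\sup\{\|\sigma-\rho\|:\ \sigma\in\Dcal,\ H^2(\sigma,\rho)\le1/n\}.$$

\begin{Theorem}\label{t:opt}
\begin{enumerate}
\item[(i)] There is $C'=C'(\eta,C,B,r)$ such that for large $n$ and every $\rho\in\Rcal(C,B,r)$, with probability at least $1-2n^{-2}$, simultaneously for all such seminorms,
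$$\|\hr_n-\rho\|\le\diam\,\Ccal_n\le C'(\log n)^{1+4/r}\,\omega_n(\rho).$$
\item[(ii)] Every honest region $\Ccal$ of level $1-\alpha$ satisfies, at every $\rho\in\Dcal$,
$$\Pro_\rho\big(\diam\,\Ccal\ge\alpha^2\omega_n(\rho)/2\big)\ge1-3\alpha .$$
\end{enumerate}
\end{Theorem}

\noindent\textbf{\textit{Proof of Theorem~\ref{t:opt}}}: If $H^2(\sigma,\rho)\le x/n$ with $x\ge1$, convexity applied to $\rho+(\sigma-\rho)/x$ gives $\|\sigma-\rho\|\le x\omega_n(\rho)$. So (i) follows from Theorem~\ref{t:hell} and \eqref{rn}. For (ii), take $\sigma$ with $H^2(\sigma,\rho)\le1/n$ and $\|\sigma-\rho\|\ge\omega_n(\rho)/2$, and set $\sigma'=\rho+\alpha^2(\sigma-\rho)$. Then $nH^2(\sigma',\rho)\le\alpha^2$, so the two laws of the sample are within $\alpha$ in total variation. With $\Pro_\rho$-probability at least $1-3\alpha$, the region contains both $\rho$ and $\sigma'$. \qed\\

\noindent We now compute these quantities on $\Rcal_\infty$. Define
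\begin{equation}\label{theta}
\Lambda(s)=\log\Big(1+\frac{2\eta s}{1-s}\Big),\qquad
\kappa=\max_{0\le s\le1/2}\frac{s}{\Lambda(s)+\log(1/\eta)},\qquad
\theta(\eta)=\frac{1-\kappa\log(1/\eta)}2 .
\end{equation}
The function $\Lambda$ is increasing and strictly convex on $[0,1)$. Since $\Lambda(s)+\log(1/\eta)>\log\frac{1+s}{1-s}\ge2s$, we have $0<\kappa<1/2$. Also $\kappa\log(1/\eta)<1/2$, and $\log(1/\eta)\le2(1-\eta)$ for $\eta\ge1/2$. It follows that $\max(\eta/2,1/4)<\theta(\eta)<1/2$. For $\eta\le3/4$ the maximum is attained at $s=1/2$, and
$$\theta(\eta)=\frac12-\frac{\log(1/\eta)}{4\log(2+1/\eta)} .$$

\begin{Theorem}\label{t:exact}
Let $\rho\in\Rcal_\infty$, and let $\|A\|$ be one of $\|A\|_1$, $\|A\|_2$, $\|W_A\|_\infty$.
\begin{enumerate}
\item[(i)] We have
$$\omega_n(\rho)=n^{-\theta(\eta)+o(1)},\qquad\|\hr_n-\rho\|=n^{-\theta(\eta)+o_P(1)},\qquad\diam\,\Ccal_n=n^{-\theta(\eta)+o_P(1)}.$$
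\item[(ii)] Let the likelihood be maximised over the states supported on the first $N_n$ Fock vectors, where $N_n/\log n\to\chi\in(0,\infty]$. Then the error of the maximiser is
$$n^{-\frac12+\frac12\min(\chi,\kappa)\log(1/\eta)+o_P(1)}.$$
\item[(iii)] If $R_n=o(\sqrt{\log n})$, then $\ \sup_{\sigma\in\Ccal_n}\sup_{|z|\le R_n}|W_\sigma(z)-W_\rho(z)|\le n^{-1/2+o_P(1)}$.
\end{enumerate}
\end{Theorem}

\noindent Appendix~\ref{a:exact} contains the proof. The exponent can be understood by perturbing the vacuum into $\psi_0+a\psi_k$. Losses hide the coherence as long as $a^2\le n^{-1}\eta^{-k}$. The population of level $k$ is hidden as long as $a^2\le\max_{s\le1/2}n^{s-1}e^{-k\Lambda(s)}$, a detection boundary for sparse mixtures of the kind found by \cite{Ingster}. The first bound increases with $k$, the second decreases, and they meet at $k=\kappa\log n$.

By (ii), the error of maximum likelihood grows with the cutoff up to $\kappa\log n$ and then stops growing. A lower cutoff gives a more accurate estimator on $\Rcal_\infty$, but by Theorem~\ref{t:opt}(ii) no honest region can certify the gain. The unrestricted estimator converges at exactly the best rate that can be certified.

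It is not minimax over $\Rcal(C,B,2)$ when $\eta>1/2$ and $B$ is large. This class contains the vacuum, and Theorem~2 of \cite{ABM} gives on it the Frobenius rate $n^{-B/(2B+8\gamma)}$ up to logarithms.

\section{Evaluation on two examples}\label{s:ex}

\cite{LMP} test their kernel estimator on the single-photon state and a Schr\"odinger cat state. Both lie in $\Rcal_\infty$. Their Wigner functions belong to a class $\mathcal A(\beta,2,L)$ only for $\beta<1/4$, so the sup-norm rate $n^{-\beta/(2\beta+2\gamma)}$ of that paper has an exponent below $\eta/2$. The table compares the exponents.

\begin{center}
\begin{tabular}{lccc}
$\eta$&$0.6$&$0.75$&$0.9$\\\hline
Kernel risk bound, smoothness assumed&$0.300$&$0.375$&$0.450$\\
$\hr_n$ and honest band, whole plane&$0.402$&$0.440$&$0.476$\\
$\hr_n$ and honest band, bounded sets&$0.5$&$0.5$&$0.5$
\end{tabular}
\end{center}

\noindent There is no threshold at $\eta=1/2$, where $\theta=3/8$. For every $\eta\in(0,1)$ one may declare the state nonclassical when the band lies below zero at some point. A false declaration has probability at most $n^{-2}$, and by Theorem~\ref{t:rates}(i) every state whose Wigner function is negative somewhere is eventually detected.

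These comparisons are asymptotic, and we report no simulations. The constant $K$ that comes from our proof is conservative. For squeezed and thermal states, Theorems~\ref{t:rates} and~\ref{t:opt} show that the width is polynomially small and nearly optimal, but we do not have its exponent in closed form.

\appendix

\section{Proof of Propositions}

The two lemmas below are used in all the proofs. They are proved in Appendix~\ref{a:aux}.

\begin{Lemma}\label{l:op}
Let $M\ge2N\ge2$ be integers, $R\ge1$ and $\sigma\in\Dcal$.
\begin{enumerate}
\item[(a)] $\|F_Me^{\ii t\X_\phi}E_N\|_{op}\le\sum_{j\ge M/2}(2e|t|/\sqrt j)^j$. Moreover, with $J=E_M-E_N$,
$$\big\|p_\sigma-p_{E_M\sigma E_M}-p_{F_N\sigma F_N}+p_{J\sigma J}\big\|_\infty\le C_\eta e^{-c_\eta M}.$$
\item[(b)] The operator $A_R=\int_{|y|\le R}\Pi\,d\mu$ is diagonal in the Fock basis, with $(A_R)_{kk}\le4R/\sqrt{\eta k}$ for $k\ge1$. In particular $t_\sigma(N)\le2\Pro_\sigma(|Y|>R)$ if $N\ge64R^2/\eta$.
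\item[(c)] If $|y|,|y'|\le R$, then $\|F_M\Pi(y,\phi)\Pi(y',\phi')\|_{op}\le C_\eta R/(\sqrt M\,|\sin(\phi-\phi')|)$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{l:fock}
For all integers $j,k,q\ge0$ and all $0<s<1$,
\begin{gather}
p_{j+q,j}=e^{-\ii q\phi}g_0(y)\sum_{i=0}^j\eta^{q/2+i}\sqrt{\binom ji\binom{j+q}{j-i}\binom{q+2i}i}\;h_{q+2i}(y),\label{pjk}\\
\frac{e^{k\Lambda(s)}}{2k+1}\le\sqrt{1-s}\;\E_ke^{sY^2}\le e^{k\Lambda(s)},\label{mgf}\\
p_{kk}(y,\phi)\le\eta^{-1}s^{-1/2}e^{k\Lambda(s)-sy^2}.\label{thermal}
\end{gather}
The bounds \eqref{mgf} also hold for $\eta=1$, where $p_{kk}=\psi_k^2$.
\end{Lemma}

\subsection{Proof of Proposition~\ref{p:exist}}\label{a:exist}

The set $\{(\Tr\,\sigma\Pi_i)_{i\le n}:\sigma\in\Dcal\}$ is convex and bounded. On its closure, $\sum\log v_i$ has a unique maximiser $\widehat v$, whose coordinates are positive. Put $b_i=1/(n\widehat v_i)$ and $S=\sum b_i\Pi_i$. The first order condition says that $\Tr(\sigma S)\le1$ for all states, that is $S\le I$.

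We claim that $b_i\|g\|_\infty<1$ for each $i$. The mechanism is the one by which any attractive potential binds in dimension one \citep{Simon}. Take the pure Gaussian state in which $\X_{\Phi_i}$ has mean $Y_i/\sqrt\eta$ and variance $u^2$, and the conjugate quadrature has mean $0$ and variance $1/(4u^2)$. As $u\to0$, the expectation of $\Pi_i$ is $\|g\|_\infty-O(u^2)$. For $j\ne i$, the expectation of $\Pi_j$ is at least a positive multiple of $u$. Since $S\le I$, the claim follows.

By Lemma~\ref{l:op}(c), $\Pi_i\Pi_j$ is compact for $i\ne j$. Modulo compact operators, the $b_i\Pi_i$ are therefore positive with zero mutual products, and the essential norm of $S$ is at most $\max_ib_i\|g\|_\infty<1$. A maximising sequence $\sigma_k$ satisfies $\Tr(\sigma_kS)\to1$. Hence $1$ is an isolated eigenvalue of $S$ of finite multiplicity, and the mass of $\sigma_k$ outside its eigenspace tends to $0$. A subsequence then converges in trace norm to a maximiser. Every maximiser has $\Tr(\hr_nS)=1$, so it is supported on this eigenspace. \qed

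\subsection{Proof of Proposition~\ref{p:stab}}\label{a:stab}

By \eqref{select}, $\Pro_\rho(Y^2>8N)=\sum_k\rho_{kk}\Pro_k(Y^2>8N)$. For $k<N$, \eqref{mgf} with $s=1/2$ gives $\Pro_k(Y^2>8N)\le\sqrt2\,3^Ne^{-4N}$. This proves \eqref{tail}.

Let $M=\lceil512N/\eta\rceil$, $\Delta=\sigma-\rho$ and $H=H(\sigma,\rho)$. By Lemma~\ref{l:op}(b), \eqref{hell} and \eqref{tail}, both $t_\rho(M)$ and $t_\sigma(M)$ are at most $4t_\rho(N)+8e^{-2N}+4H^2$. Every state satisfies $\|\sigma-E_M\sigma E_M\|_1\le2\sqrt{t_\sigma(M)}$, by the Cauchy--Schwarz inequality. It remains to bound $\|E_M\Delta E_M\|_1\le M^2\max_{j,k<M}|\Delta_{jk}|$. We have
$$|\Tr(\Delta e^{\ii t\X_\phi})|\le\min\Big(2,\ e^{\gamma t^2}\int|p_\Delta(y,\phi)|dy\Big),\qquad\int|p_\Delta|\,d\mu\le2H .$$
Split the last integral in \eqref{inv} at $|t|=8\sqrt M$. Beyond this point, Lemma~\ref{l:ABM} bounds the matrix element by $e^{-t^2/16}$. Thus $|\Delta_{jk}|\le C_\eta(Me^{64\gamma M}H+e^{-4M})$ for $j,k<M$, and \eqref{stab} follows. \qed

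\section{Proof of Theorem~\ref{t:hell} - Hellinger bound}\label{a:hell}

We split a competing state into a low-energy and a high-energy part. The first part is finite-dimensional. The second loses more likelihood by placing mass outside the range of the data than it can gain by fitting individual observations.

\subsection{Reduction}

Write $p=p_\rho$ and $\Psi(f)=(f-p)/(f+p)$ for $f\ge0$. On the segment from $\rho$ to $\hr_n$, the log-likelihood is concave and maximal at $\hr_n$. Its derivative at the midpoint is therefore nonnegative, a standard device for convex models \citep{vdG}. This reads
\begin{equation}\label{mid}
\sum_i\Psi(p_{\hr_n})(O_i)\ge0 ,
\end{equation}
and it is the only property of $\hr_n$ that we use.

Since $H^2\le2$, by enlarging $K$ we may assume that $n\ge n_0(\eta)$ and consider only $\widehat\eps\le1/2$. Fix an integer $d\in[\log n,\sqrt{n/2}]$ and set
$$\eps=d^2/n,\quad R=\sqrt d,\quad G=\{|y|\le R\},\quad a=\eps/R,\quad\beta=1/100,\quad\nu=\#\{i:O_i\notin G\}.$$
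Let $N=Ld$ and $M=2N$. The integer $L=L(\eta)$ is chosen so large that $4R/\sqrt{\eta N}\le\beta$ and that the error term in Lemma~\ref{l:op}(a) is at most $e^{-d}\le a$.

Let $\mathcal K$ be the set of positive operators of trace at most one on the range of $E_M$, and put $f_\tau=p_\tau+a$ for $\tau\in\mathcal K$. For $\sigma\in\Dcal$ let $\tau=E_M\sigma E_M$ and $w=t_\sigma(N)$. Lemma~\ref{l:op}(a),(b) and $\mu(G)=2R$ give
\begin{equation}\label{split}
p_\sigma\le f_\tau+p_{F_N\sigma F_N},\qquad\int_G|p_\sigma-f_\tau|\,d\mu\le2\beta w+4\eps,\qquad\Pro_\sigma(G^c)\ge w/2 .
\end{equation}

\subsection{The low-energy part}

Define
$$\mathcal E(f)=\int_G\Big[\frac{p-f}2+\frac{(f-p)^2}{4(f+p)}\Big]d\mu .$$
This functional is $2$-Lipschitz on the nonnegative functions of $\mathbb L_1(G)$. We have
$$\E_\rho[\1_G\Psi(f)]=\frac12\int_G\Big[f-p-\frac{(f-p)^2}{f+p}\Big]d\mu,\qquad\E_\rho[\1_G\Psi(f)^2]\le\int_G\frac{(f-p)^2}{f+p}\,d\mu .$$
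As $e^x\le1+x+x^2$ for $|x|\le1$, it follows that $\E_\rho\exp(\1_G\Psi(f)/4)\le1-\mathcal E(f)/4$. Therefore
$$Z(\tau)=\sum_{O_i\in G}\Psi(f_\tau)(O_i)+n\mathcal E(f_\tau)$$
satisfies $\E e^{Z(\tau)/4}\le1$. The set $\mathcal K$ is a convex body of real dimension $M^2$. By Markov's inequality, the Lebesgue average of $e^{Z/4}$ over $\mathcal K$ is at most $n^4$ with probability at least $1-n^{-4}$.

We pass to the supremum by the volume argument of \cite{BlumKalai}. Let $\tau'\in(1-\eps)\tau+\eps\mathcal K$, a subset of $\mathcal K$ of relative volume $\eps^{M^2}$. Then $f_{\tau'}\ge(1-\eps)f_\tau$ and $\int|f_{\tau'}-f_\tau|d\mu\le2\eps$. Since $\Psi(f)=\tanh(\frac12\log(f/p))$, we get $Z(\tau')\ge Z(\tau)-5n\eps$. On the above event,
\begin{equation}\label{low}
\sup_{\mathcal K}Z\le5d^2+4M^2\log(1/\eps)+16\log n\le C_\eta d^2\log(e/\eps).
\end{equation}

\subsection{The high-energy part}

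Let $b_i=\1_G(O_i)/(p(O_i)+a)$ and $S=\sum b_i\Pi_i$. We show that
\begin{equation}\label{high}
\|F_NSF_N\|_{op}\le4\beta n\quad\text{with probability at least }1-3n^{-4}.
\end{equation}
We use the following consequence of Theorem~1.1 of \cite{Tropp}. Consider independent positive $k\times k$ matrices of norm at most $b$, whose sum has an expectation of norm at most $m$. Then the norm of the sum exceeds $2m+bx$ with probability at most $ke^{-x}$.

Let $T=n^{20}$ and $J'=E_T-E_N$. We have $b_i\le1/a=n/d^{3/2}$ and $\E[b_i\Pi_i]\le A_R$. As $d\ge\log n$ and $n\ge n_0$, each of the bounds
$$\|J'SJ'\|_{op}\le2\beta n+24\|g\|_\infty a^{-1}\log n\le3\beta n,\qquad\sum b_i\le4nR+4a^{-1}\log n\le5nR$$
fails with probability at most $n^{-4}$. So does the bound $\min_{i\ne j}|\sin(\Phi_i-\Phi_j)|\ge n^{-6}$. When all three hold, Lemma~\ref{l:op}(c) gives
$$\|F_TSF_T\|_{op}^2\le\|F_TS^2F_T\|_{op}\le\frac{\|g\|_\infty^2}a\sum b_i+C_\eta Rn^{-4}\Big(\sum b_i\Big)^2\le C_\eta n^2\Big(\frac1d+\frac{R^3}{n^4}\Big)\le\beta^2n^2 .$$
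The norm of a positive $2\times2$ block operator is at most the sum of the norms of its diagonal blocks. This proves \eqref{high}.

\subsection{Conclusion}

Since $\E e^{-\nu}\le e^{-n\Pro_\rho(G^c)/2}$, we have $n\Pro_\rho(G^c)\le2\nu+8\log n$ with probability at least $1-n^{-4}$. Assume this, \eqref{low} and \eqref{high}, and let $\sigma\in\Dcal$ be arbitrary.

The map $f\mapsto\Psi(f)$ is increasing and at most $1$, and its derivative is at most $2/(p+a)$ for $f\ge a$. By \eqref{split},
$$\sum_i\Psi(p_\sigma)(O_i)\le\nu+Z(\tau)-n\mathcal E(f_\tau)+2\Tr(F_N\sigma F_NS)\le\nu+C_\eta d^2\log(e/\eps)-n\mathcal E(f_\tau)+8\beta nw .$$
Bound $(\sqrt{p_\sigma}-\sqrt p)^2$ by $(p_\sigma-p)^2/(p_\sigma+p)$ on $G$ and by $p_\sigma+p$ on $G^c$. This gives $4\mathcal E(p_\sigma)\ge H^2(\sigma,\rho)+\Pro_\sigma(G^c)-3\Pro_\rho(G^c)$. By \eqref{split} again,
$$\mathcal E(f_\tau)\ge H^2(\sigma,\rho)/4+w/8-\Pro_\rho(G^c)-4\beta w-8\eps .$$
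As $12\beta<1/8$, the terms in $w$ can be dropped, and we obtain for all $\sigma\in\Dcal$
$$\sum_i\Psi(p_\sigma)(O_i)\le3\nu+C_\eta d^2\log(e/\eps)-nH^2(\sigma,\rho)/4 .$$
This holds for all admissible $d$ at once with probability at least $1-5n^{-7/2}\ge1-n^{-2}$. We take $d=\widehat d$, so that $\nu\le d^2$, and $\sigma=\hr_n$. Then \eqref{mid} gives the theorem. \qed

\section{Proof of Theorem~\ref{t:exact} - Exact rates}\label{a:exact}

\subsection{Preliminaries}

Put $\ell=\log n$ and $\theta=\theta(\eta)$. We write $x\lesssim y$ when $x\le n^{o(1)}y$, uniformly in the running indices, points and states. Thus powers of $\ell$ are absorbed.

As $\rho\in\Rcal_\infty$, there are integers $m\to\infty$ with $m=o(\ell)$ and $t_\rho(m)\le n^{-6}$. Replacing $\rho$ by $E_m\rho E_m/\Tr(\rho E_m)$ moves it by $O(n^{-3})$ in trace norm and moves the law of the sample by $o(1)$ in total variation. So we assume that $\rho=E_m\rho E_m$. Let
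$$\Bcal=\{\sigma\in\Dcal:\ H^2(\sigma,\rho)\le\ell^4/n\}.$$
For large $n$ this set contains the ball that defines $\omega_n$ for the original state. By Theorem~\ref{t:hell} and \eqref{rn}, with probability tending to one it also contains $\Ccal_n$ and the estimator in (ii). Let $N=\lceil L\ell\rceil$, where $L=L(\eta)\ge64/\eta$ is so large that the error in Lemma~\ref{l:op}(a) with $M=2N$ is at most $1/n$.

Binomial coefficients $\binom{O(\ell)}i$ with $i\le m$ are $\lesssim1$. So \eqref{pjk}, \eqref{herm}, and \eqref{thermal} applied at $s+1/\ell$, give for $k<2N$
\begin{equation}\label{pb}
|p_{kj}|\lesssim\eta^{k/2}e^{-y^2/2}\quad(j<m),\qquad p_{kk}\lesssim e^{k\Lambda(s)-sy^2}\quad(0\le s\le3/4).
\end{equation}
Fix $0\le\delta<1-2\kappa$. By \eqref{mgf} with $\eta=1$ and a small $s$, there is $c>0$ such that
\begin{equation}\label{gram}
\int_{y^2\le(1-\delta)\ell}\psi_k\psi_{k'}\,dy=\1_{k=k'}+O(n^{-c})\qquad(k,k'\le\kappa\ell+2m).
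\end{equation}
Finally,
\begin{equation}\label{prho}
e^{-y^2}\lesssim p_\rho(y,\phi)\lesssim e^{-y^2}\quad(y^2\le\ell),\qquad\Pro_\rho(Y^2>x)\lesssim e^{-x}\quad(0\le x\le\ell).
\end{equation}
The upper bounds follow from $\rho\le E_m$, \eqref{mgf} and \eqref{thermal}, with $s$ close to $1$. For the lower bound it suffices to treat a pure state. Its wave function in the direction $\phi$ is $P\sqrt{g_0}$, where $P$ has degree less than $m$ and norm one in $\mathbb L_2(g_0)$. By \eqref{rev} below, $p_\rho(y,\phi)=g_0(y)\|\widetilde P\|^2_{\mathbb L_2(g_0)}$ with $\widetilde P(x)=P(\sqrt\eta\,y+\sqrt{1-\eta}\,x)$. Expanding $\widetilde P$ in the $h_k$ and using \eqref{herm}, we get
$$|P(x)|^2\le4mu^{-m}\exp\big(4u(x^2+\ell)/(1-\eta)\big)\,\|\widetilde P\|^2_{\mathbb L_2(g_0)} .$$
Integrating against $g_0$, with $u$ arbitrarily small, gives $\|\widetilde P\|_{\mathbb L_2(g_0)}\gtrsim1$.

\subsection{Upper bounds}

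Let $\sigma\in\Bcal$, $\Delta=\sigma-\rho$ and $\sigma^\circ=F_m\sigma F_m$. By Lemma~\ref{l:op}(b), \eqref{hell} and \eqref{prho},
\begin{equation}\label{tN}
t_\sigma(N)\le2\Pro_\sigma(Y^2>\ell)\lesssim1/n .
\end{equation}

\subsubsection{\textbf{The mass above level $m$}}

For $i\le m$ let $f_i=h_{2i}\1_{y^2\le A\ell}$, where $A$ is a large constant. By \eqref{herm}, $\|f_i\|_\infty\lesssim1$ and $|h_{2i}|\lesssim e^{y^2/4}$. For $k<N$, \eqref{mgf} then gives $\E_k|h_{2i}-f_i|\lesssim3^Nn^{-A/4}\le1/n$. We apply \eqref{hell} to $f_i$ and use \eqref{select}, \eqref{pjk} and \eqref{tN}:
$$\Big|\eta^i\binom{2i}i^{1/2}\sum_{k<N}\binom ki\Delta_{kk}\Big|\lesssim n^{-1/2}\qquad(i\le m).$$
For $i=m$ only the terms $k\ge m$ appear, and they are nonnegative. Hence
\begin{equation}\label{tm}
t_\sigma(m)\lesssim n^{-1/2}.
\end{equation}
For $i<m$ we may now remove the terms $k\ge m$ from the sum. This shows that the polynomial $\sum_{k<m}\Delta_{kk}p_{kk}/g_0$ has Hermite coefficients $\lesssim n^{-1/2}$. By \eqref{herm}, $|\sum_{k<m}\Delta_{kk}\Pro_k(Y^2>x)|\lesssim n^{-1/2}e^{-x/2}$. By \eqref{hell} and \eqref{prho}, the same bound holds for $|\Pro_\sigma(Y^2>x)-\Pro_\rho(Y^2>x)|$ when $x\le\ell$. Subtracting,
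\begin{equation}\label{tailhh}
\int_{y^2>x}p_{\sigma^\circ}\,d\mu=\sum_{k\ge m}\sigma_{kk}\Pro_k(Y^2>x)\lesssim n^{-1/2}e^{-x/2}\qquad(0\le x\le\ell).
\end{equation}

\subsubsection{\textbf{The diagonal entries}}

We claim that
\begin{equation}\label{diag}
\sigma_{kk}\lesssim\max_{0\le s\le1/2}n^{s-1}e^{-k\Lambda(s)}\qquad(k\ge m).
\end{equation}
For $k\ge N$ this follows from \eqref{tN}. For $k<N$ it suffices to argue along sequences with $k/\ell\to u$. The case $u=0$ follows from \eqref{tm}.

Let $u>0$. For $0<t<1$, consider the law proportional to $e^{ty^2}d\Pro_k$. By \eqref{mgf} and Chernoff's bound, $Y^2/k\to\Lambda'(t)$ in probability under this law. Changing the measure back gives
$$\liminf k^{-1}\log\Pro_k(Y^2>x\ell)\ge\Lambda(t)-t\Lambda'(t)\qquad\text{whenever }x<u\Lambda'(t).$$
Let $s$ maximise $s-u\Lambda(s)$ on $[0,1/2]$, and put $x=\min(1,u\Lambda'(1/2))$. Then $x\le u\Lambda'(s)$, with equality if $s>0$. Letting $t$ decrease to $s$, we get $\Pro_k(Y^2>x\ell)\gtrsim n^{-sx}e^{k\Lambda(s)}$. Now \eqref{tailhh} yields $\sigma_{kk}\lesssim n^{-1/2-(1/2-s)x}e^{-k\Lambda(s)}$. Either $s=1/2$ or $x=1$, so \eqref{diag} follows.

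By the definition of $\kappa$, $s-\kappa\Lambda(s)\le\kappa\log(1/\eta)$ on $[0,1/2]$. Thus \eqref{diag} and \eqref{tN} give
\begin{equation}\label{tk}
\sum_{k>\kappa\ell}\sigma_{kk}\lesssim n^{-1}\eta^{-\kappa\ell}=n^{-2\theta}.
\end{equation}

\subsubsection{\textbf{The first $m$ columns}}

Fix $0\le q\le\kappa\ell$. By \eqref{pjk} there are numbers $c_i$ with
$$\sum_{j<m}\Delta_{j+q,j}\,p_{j+q,j}=e^{-\ii q\phi}g_0\sum_{i<m}c_ih_{q+2i}.$$
For $i<m$ let $f=h_{q+2i}(y)e^{\ii q\phi}\1_{y^2\le\ell}$. Then $|f|\le e^{y^2/2}\1_{y^2\le\ell}\le\sqrt n$ and $\E_\rho|f|^2\lesssim1$. So \eqref{hell} gives $|\int fp_\Delta d\mu|\lesssim n^{-1/2}$. Summing \eqref{tailhh} over integers $x$, with weights $e^{x/2}$, gives $|\int fp_{\sigma^\circ}d\mu|\lesssim n^{-1/2}$. By \eqref{select}, the difference of these two integrals is $\sum_{i'<m}c_{i'}\int_{y^2\le\ell}\psi_{q+2i}\psi_{q+2i'}dy$. Hence $\max_i|c_i|\lesssim n^{-1/2}$, by \eqref{gram}.

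Explicitly,
$$c_i=\eta^{q/2+i}\frac{\sqrt{(q+2i)!}}{i!\,(q+i)!}\sum_{j=i}^{m-1}\frac{\sqrt{j!\,(j+q)!}}{(j-i)!}\,\Delta_{j+q,j}.$$
This triangular system is inverted by the identity $e^xe^{-x}=1$:
$$\Delta_{j+q,j}=\sum_{i=j}^{m-1}(-1)^{i-j}\eta^{-q/2-i}\Big[\binom ij\binom{q+i}{i-j}\Big/\binom{q+2i}i\Big]^{1/2}c_i .$$
The bracket is at most $1$ by Vandermonde's identity. This bounds $\Delta_{kj}$ for $k\le\kappa\ell$. For $k>\kappa\ell$ we use $|\Delta_{kj}|^2\le\sigma_{kk}$ and \eqref{tk}. Altogether, for $j<m$ and all $k$,
\begin{equation}\label{col}
|\Delta_{kj}|\lesssim n^{-1/2}\eta^{-k/2},\qquad\|\Delta\psi_j\|_2\lesssim n^{-\theta}.
\end{equation}

\subsubsection{\textbf{End of the upper bounds}}

We have $\Delta=\sigma^\circ+\Delta E_m+E_m\Delta F_m$. By \eqref{tm} and \eqref{col},
$$\|\Delta\|_1\le t_\sigma(m)+2\sum_{j<m}\|\Delta\psi_j\|_2\lesssim n^{-\theta}.$$
If $\sigma$ is supported on the first $N_n$ Fock vectors, with $N_n=O(\ell)$, the first bound in \eqref{col} also gives $\|\Delta\|_1\lesssim n^{-1/2}\eta^{-N_n/2}$. These are the upper bounds in (i) and (ii).

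For (iii), let $M=\lceil u\ell\rceil$ with $u>0$ fixed. For $|z|\le R_n$ and large $n$, Lemma~\ref{l:op}(a) gives $\|F_M\mathbf U_zE_m\|_{op}\le1/n$. By \eqref{parity},
$$\pi|W_\Delta(z)|\le t_\sigma(m)+2\|E_M\Delta E_m\|_1+4/n\lesssim n^{-1/2}\eta^{-u\ell/2}.$$
Since $u$ is arbitrary, (iii) follows.

\subsection{Lower bounds}

Let $\hr$ be the estimator in (i), for which we set $\chi=\infty$, or the one in (ii). We show that an undetectable change in the law of the data shifts a linear functional of $\hr$ by a known amount. The functional must then fluctuate by at least that amount. This use of a coupling to bound fluctuations from below is due to \cite{Chatterjee}.

Fix $0<\chi'<\min(\chi,\kappa)$ and let $s_*\in(0,1/2]$ attain the maximum in \eqref{theta}. Fix an index $j$, independent of $n$, with $\rho_{jj}$ bounded away from $0$. Set
$$k=\lfloor\chi'\ell\rfloor,\qquad q=k-j,\qquad a^2=n^{s_*-1}e^{-k\Lambda(s_*)},\qquad\zeta=s_*(1-\chi'/\kappa)/2>0 .$$
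Then $a^2\le n^{-1/2}$ and $a\eta^{k/2}\asymp n^{-1/2+\zeta}$. Fix $0<\delta<\min(\zeta/2,1-2\kappa)$ and define
$$G=\{y^2\le(1-\delta)\ell\},\qquad V(A)=\int_Gh_q(y)e^{\ii q\phi}p_A\,d\mu .$$

\subsubsection{\textbf{The functional $V$ sees only the first $m$ columns}}

We show that there is $\delta_1>0$ such that for all $\sigma\in\Bcal$, with $\Delta=\sigma-\rho$,
\begin{equation}\label{Vb}
|V(\Delta)|\lesssim\eta^{k/2}\max_{i<m}|\Delta_{i+q,i}|+n^{-1/2-\delta_1}.
\end{equation}
By \eqref{select}, only the entries $\Delta_{i+q,i}$ contribute. Those with $i<m$ give the first term, by \eqref{pb}. Those with $i\ge N$ give at most $t_\sigma(N)\sup_G|h_q|\lesssim n^{-1/2-\delta/2}$.

For $m\le i<2N$ let $s_i$ attain the maximum in \eqref{diag} at level $i$. By \eqref{pb},
\begin{equation}\label{env}
\sigma_{ii}p_{ii}\lesssim n^{s_i-1}e^{-s_iy^2}=n^{-1/2}e^{-y^2/2}\,e^{-(1/2-s_i)(\ell-y^2)} .
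\end{equation}
Let $m\le i<N$ and $i'=i+q$. By positivity, $|\sigma_{i'i}p_{i'i}|^2\le\sigma_{ii}p_{ii}\,\sigma_{i'i'}p_{i'i'}$. It suffices to show that on $G$ this product is smaller than $n^{-1}e^{-y^2}$ by a fixed power of $n$. Fix a small $u>0$. If $\min(s_i,s_{i'})\le1/2-u$, then \eqref{env} gains a factor $n^{-u\delta}$. Otherwise we use \eqref{pb} at $s_i+u$ for $p_{ii}$ and at $s_{i'}-u$ for $p_{i'i'}$. This multiplies the product of the two bounds \eqref{env} by at most
$$\exp\big(u[\,i\Lambda'(1/2+u)-i'\Lambda'(1/2-2u)]\big)\le\exp\big(u[-q\Lambda'(0)+C_\eta Nu]\big).$$
Since $q\asymp N\asymp\ell$ and $\Lambda'(0)=2\eta$, this is a negative power of $n$ when $u$ is small enough. So \eqref{Vb} holds.

\subsubsection{\textbf{Construction of the perturbation}}

Let $\psi=\rho\psi_j$ and $D=|\psi_k\rangle\langle\psi|+|\psi\rangle\langle\psi_k|$. Since $|\psi\rangle\langle\psi|\le\rho^2\le\rho$ and $k\ge m$, the operators
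$$\rho^\pm=\frac{\rho\pm aD+a^2|\psi_k\rangle\langle\psi_k|}{1+a^2}$$
are states. They belong to the set over which the likelihood is maximised. With $a'=a/(1+a^2)$ we have $p_{\rho^\pm}=p_\rho\pm a'p_D+aa'(p_{kk}-p_\rho)$. Fix $0<\eps<\min(\delta/8,\delta_1)$ and set
$$\lambda=n^{-\zeta-\eps},\qquad b=\lambda a'\frac{p_D}{p_\rho}\1_G,\qquad e=aa'\frac{p_{kk}-p_\rho}{p_\rho}\1_G,\qquad U=n^{-1/2}\exp(y^2/2)\1_G .$$
By \eqref{pb} and \eqref{prho},
$$U\le n^{-\delta/2},\qquad n\E_\rho U^2\lesssim1,\qquad|b|\lesssim n^{-\eps}U,\qquad|e|\lesssim U .$$
The diagonal of $D$ vanishes, so $\E_\rho b=0$ by \eqref{select}. By \eqref{mgf} and \eqref{prho}, $n|\E_\rho e|\le na^2(\Pro_k(G^c)+\Pro_\rho(G^c))\lesssim n^\delta$. By \eqref{pjk} and \eqref{gram}, $V(D)=\rho_{jj}\eta^{q/2}\big(\binom kj^{1/2}+o(1)\big)$. Hence
\begin{equation}\label{shift}
z_n:=\lambda a'V(D)\quad\text{satisfies}\quad|z_n|\gtrsim n^{-1/2-\eps}.
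\end{equation}

\subsubsection{\textbf{The coupled sample}}

Let $(O_i,O_i')$ be independent maximal couplings of the densities $p_\rho$ and $(1+b)p_\rho$. On the event $O_i\ne O_i'$ both points lie in $G$, with sub-densities $b_-p_\rho$ and $b_+p_\rho$. As $n\E_\rho b^2\to0$, the total variation distance between the laws of the two samples tends to $0$. Let $\hr'$ be the estimator computed from the second sample. With probability tending to one, both $\hr$ and $\hr'$ lie in $\Bcal$.

For $\sigma\in\Bcal$ put $u_\sigma=(p_\sigma/p_\rho-1)\1_G$. By \eqref{hell} and \eqref{prho}, $n|\E_\rho u_\sigma|=n|\Pro_\sigma(G^c)-\Pro_\rho(G^c)|\lesssim n^\delta$. By Lemma~\ref{l:op}(a) and \eqref{tN},
$$\Big|p_\Delta-\sum_{i,i'<2N}\Delta_{ii'}p_{ii'}\Big|\lesssim1/n .$$
Each term of this sum is $\lesssim n^{-1/2}\exp(-y^2/2)$ on $G$. This follows from \eqref{pb} and \eqref{col} if $\min(i,i')<m$, and from \eqref{env} otherwise. So there is a deterministic list of $O(\ell^2)$ functions, each of modulus $\lesssim U$, such that every $u_\sigma$ is a combination of them with coefficients of modulus at most one, plus a remainder $\lesssim U^2$. We add $b$ and $e$ to the list. Let $\mathcal U$ consist of the combinations with coefficients of modulus at most two, plus a remainder of at most twice that size.

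Write $\mathbb Sf=\sum f(O_i)$ and $\mathbb S'f=\sum f(O_i')$. With probability tending to one, uniformly in $f,f'\in\mathcal U$,
\begin{gather}
\mathbb SU^2\lesssim1,\qquad|\mathbb Sf-n\E_\rho f|\lesssim1,\qquad|\mathbb S(ff')-n\E_\rho(ff')|\lesssim n^{-\delta/2},\label{e1}\\
|\mathbb S'f-\mathbb Sf-n\E_\rho(bf)|\lesssim n^{-\delta/4},\qquad\#\{i:O_i\notin G\}\lesssim n^\delta,\label{e2}
\end{gather}
and \eqref{e1} also holds for $\mathbb S'$. To see this, first take $f,f'$ in the list and use Chebyshev's inequality with a union bound. The variances of $\mathbb Sf$, $\mathbb S(ff')$ and $\mathbb S'f-\mathbb Sf$ are respectively $\lesssim n\E_\rho U^2\lesssim1$, $\lesssim n\E_\rho U^4\lesssim n^{-\delta}$ and $\lesssim n\E_\rho(|b|U^2)\lesssim n^{-\delta/2}$. For $\mathbb S'$, the means change by $n\E_\rho(bf)$ and $n\E_\rho(bff')$, which are within the stated errors. The remainders are handled by Markov's inequality, applied to $\mathbb SU^2$, to $\mathbb S'U^2$, and to the sum of $U^2(O_i)+U^2(O_i')$ over the indices with $O_i\ne O_i'$. This last sum has mean $n\E_\rho(|b|U^2)$. The count in \eqref{e2} is bounded by Markov's inequality and \eqref{prho}.

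\subsubsection{\textbf{The estimator follows the perturbation}}

Let $\sigma^-=(1-\lambda)\hr'+\lambda\rho^-$ and $\sigma^+=(1-\lambda)\hr+\lambda\rho^+$. The first order conditions for the two maximisers give
\begin{equation}\label{foc}
\mathbb S\Big(\frac{p_{\sigma^-}}{p_{\hr}}-1\Big)+\mathbb S'\Big(\frac{p_{\sigma^+}}{p_{\hr'}}-1\Big)\le0 .
\end{equation}
An observation outside $G$ is common to the two samples. With $x=p_{\hr'}/p_{\hr}$ at that point, it contributes at least $(1-\lambda)(x+1/x)-2\ge-2\lambda$. Since $\lambda n^\delta\le n^{-\delta}$, these observations contribute at least $-n^{-\delta+o(1)}$ in total.

Write $u=u_{\hr}$, $u'=u_{\hr'}$ and $v=u'-u-b\in\mathcal U$. On $G$,
\begin{align*}
\frac{p_{\sigma^-}}{p_{\hr}}-1&=\frac{v+\lambda(e-u')}{1+u}=v-vu+\lambda(e-u')+R^-,\\
\frac{p_{\sigma^+}}{p_{\hr'}}-1&=\frac{-v+\lambda(e-u)}{1+u'}=-v+vu'+\lambda(e-u)+R^+,
\end{align*}
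with $|R^\pm|\lesssim U^3+\lambda U^2$. By \eqref{e1}, the terms $R^\pm$ contribute $\lesssim n^{-\delta/2}$ in modulus to \eqref{foc}, and the terms in $\lambda$ contribute $\lesssim\lambda n^\delta$. By \eqref{e1} and \eqref{e2}, up to an error $\lesssim n^{-\delta/4}$ the other terms add up to
$$-n\E_\rho(bv)+n\E_\rho\big(v(u'-u)\big)=n\E_\rho v^2 .$$
Thus \eqref{foc} implies $n\E_\rho v^2\lesssim n^{-\delta/4}$. Put $V_n=V(\hr-\rho)$ and $V_n'=V(\hr'-\rho)$. By the Cauchy--Schwarz inequality and \eqref{prho}, with probability tending to one,
$$|V_n'-V_n-z_n|=\big|\E_\rho\big(v\,h_q(Y)\exp(\ii q\Phi)\big)\big|\lesssim n^{-1/2-\delta/8}.$$
This is $o(|z_n|)$ by \eqref{shift}.

\subsubsection{\textbf{End of the lower bounds}}

Fix an integer $J$. The argument applies with $i\lambda$ in place of $\lambda$, for each $1\le i\le J$. Each time the laws of $V_n'$ and $V_n$ are within $o(1)$ in total variation, so
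$$\Pro_\rho(|V_n|\le|z_n|/4)\le\Pro_\rho(|V_n-iz_n|\le|z_n|/3)+o(1).$$
The $J$ events on the right are disjoint. The left side is therefore at most $1/J+o(1)$, and it tends to $0$. By \eqref{Vb}, \eqref{shift} and $\eps<\delta_1$, with probability tending to one,
$$\max_{i<m}|(\hr-\rho)_{i+q,i}|\gtrsim n^{-1/2-\eps}\eta^{-k/2}.$$
Each of these entries is at most $\|\hr-\rho\|_2\le\|\hr-\rho\|_1$. By \eqref{inv} and Lemma~\ref{l:ABM}, it is also $O(\ell\,\|W_{\hr}-W_\rho\|_\infty)$. We let $\eps\to0$ and then $\chi'\to\min(\chi,\kappa)$. This proves the lower bounds on the estimation error in (i) and (ii). Those on $\diam\,\Ccal_n$ and $\omega_n(\rho)$ follow from Theorem~\ref{t:opt}(i). \qed

\section{Proof of Auxiliary Lemmas}\label{a:aux}

\subsection{Proof of Lemma~\ref{l:op}}

(a) The operator $\X_\phi$ maps the range of $E_k$ into that of $E_{k+1}$, with norm at most $\sqrt{2k}$. So $F_M\X_\phi^jE_N=0$ for $j\le M-N$, and $\|\X_\phi^jE_N\|_{op}\le(4j)^{j/2}$ for $j\ge N$. The exponential series and $j!\ge(j/e)^j$ give the first bound. It is at most $2e^{-M/2}$ when $|t|\le\sqrt{M/2}/(2e^2)$. Since
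$$\Pi(y,\phi)=\frac1{2\pi}\int e^{-(1-\eta)t^2/4}\,e^{-\ii ty}\,e^{\ii t\sqrt\eta\,\X_\phi}\,dt,$$
we obtain $\|F_M\Pi E_N\|_{op}\le C_\eta e^{-c_\eta M}$. The second bound follows from the identity
$$\sigma-E_M\sigma E_M-F_N\sigma F_N+J\sigma J=E_N\sigma F_M+F_M\sigma E_N .$$

(b) The operator $A_R$ is diagonal by \eqref{select}. Let $X$ have density $\psi_k^2$, so that $\E X^2=k+1/2$. The function $\psi_k'^2+(2k+1-x^2)\psi_k^2$ has derivative $-2x\psi_k^2$ and vanishes at infinity. It is therefore at most $\E|X|\le\sqrt{k+1/2}$. Hence $\psi_k^2(x)\le k^{-1/2}$ for $x^2\le k$, and $\Pro(|Y|\le R,\ X^2\le k)\le2R/\sqrt{\eta k}$. If $|Y|\le R$ and $X^2>k$, then $|\xi|+R\ge\sqrt{\eta k}$. By Markov's inequality this has probability at most $2R/\sqrt{\eta k}$.

(c) Write $\Pi,\Pi'$ for the two operators. They preserve the Schwartz space, and $\X_\phi\Pi$ and $\X_{\phi'}\Pi'$ have norm at most $C_\eta R$. The commutator $[\X_{\phi'},\Pi]$ has norm at most $\|g'\|_\infty$. So if $f$ is a Schwartz function of norm one and $v=\Pi\Pi'f$, then $\|\X_\phi v\|_2$ and $\|\X_{\phi'}v\|_2$ are at most $C_\eta R$. Now $\mathbf Q$ and $\mathbf P$ are combinations of $\X_\phi$ and $\X_{\phi'}$ with coefficients of modulus at most $1/|\sin(\phi-\phi')|$. As $\mathbf Q^2+\mathbf P^2=2\mathbf N+1$, we have $2M\|F_Mv\|_2^2\le\|\mathbf Qv\|_2^2+\|\mathbf Pv\|_2^2$, and the bound follows. \qed

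\subsection{Proof of Lemma~\ref{l:fock}}

We have $p_{j+q,j}=e^{-\ii q\phi}\int h_{j+q}(x)h_j(x)g_0(x)g(y-\sqrt\eta\,x)dx$. Formula \eqref{pjk} follows from the Ornstein--Uhlenbeck identities
\begin{equation}\label{rev}
g_0(x)g(y-\sqrt\eta\,x)=g_0(y)g(x-\sqrt\eta\,y),\qquad\int h_k(x)g(x-\sqrt\eta\,y)dx=\eta^{k/2}h_k(y),
\end{equation}
and the classical product formula
$$h_{j+q}h_j=\sum_{i=0}^j\frac{\sqrt{(j+q)!\,j!\,(q+2i)!}}{(j-i)!\,i!\,(q+i)!}\,h_{q+2i}.$$
Next, $\int e^{sy^2}h_{2i}g_0\,dy=(1-s)^{-1/2}\binom{2i}i^{1/2}(s/(2-2s))^i$. So \eqref{pjk} with $q=0$ gives, also when $\eta=1$,
$$\sqrt{1-s}\;\E_ke^{sY^2}=\sum_{i=0}^k\binom ki\binom{2i}i4^{-i}\Big(\frac{2\eta s}{1-s}\Big)^i .$$
Since $1/(2i+1)\le\binom{2i}i4^{-i}\le1$, we get \eqref{mgf}.

Finally, consider the thermal state with diagonal entries $(1-e^{-\Lambda(s)})e^{-k\Lambda(s)}$. By Mehler's formula, $Y$ has density $\sqrt{s/\pi}\,e^{-sy^2}$ in this state. This density dominates $(1-e^{-\Lambda(s)})e^{-k\Lambda(s)}p_{kk}$, and $1-e^{-\Lambda(s)}\ge\eta s$. This proves \eqref{thermal}. \qed

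\end{document}
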